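# Global unweighted quasi-maximum exponential likelihood estimators for strictly stationary ARMA–GARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-maximum exponential likelihood estimator (QMELE) of the ARMA–GARCH model, computed without self-weights and without a preliminary estimator. For all orders, it is shown to be $\sqrt n$-consistent and asymptotically normal on the whole strict stationarity region. The only moment condition is that the i.i.d. innovations have a finite variance. The limit is concentrated on the directions of finite information, and the estimator is superconsistent in the orthogonal directions. The limit is nondegenerate for all ARMA coefficients if and only if the errors have a finite variance or are IGARCH. The same method removes the fourth moment condition on the errors from the theory of the Gaussian quasi-maximum likelihood estimator.

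*Key words:* ARMA–GARCH model, asymptotic normality, infinite variance, quasi-maximum exponential likelihood estimator, strict stationarity, superconsistency.

## 1. Introduction

We consider the ARMA–GARCH model
$$y_t=\mu+\sum_{i=1}^p\phi_iy_{t-i}+\sum_{i=1}^q\psi_i\varepsilon_{t-i}+\varepsilon_t,\tag{1.1}$$
$$\varepsilon_t=\eta_t\sqrt{h_t},\qquad h_t=\alpha_0+\sum_{i=1}^r\alpha_i\varepsilon_{t-i}^2+\sum_{i=1}^s\beta_ih_{t-i},\tag{1.2}$$
where $r\ge1$, $p,q,s\ge0$ and the $\eta_t$ are i.i.d. For the pure GARCH model, the Gaussian quasi-maximum likelihood estimator (QMLE) is asymptotically normal throughout the strict stationarity region [Berkes, Horváth and Kokoszka (2003)]. Once an ARMA part is present, the theorem of Francq and Zakoïan (2004) requires $E\varepsilon_t^4<\infty$. Ling (2007) avoided this condition by self-weighting the likelihood. Lange, Rahbek and Jensen (2011) used a related truncation for the AR–ARCH model, and conjectured that the ordinary QMLE needs only geometric ergodicity and a finite variance.

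The closest work to ours is Zhu and Ling (2011), on the QMELE. They proved asymptotic normality of the self-weighted QMELE under a fractional moment of $\varepsilon_t$, and of the unweighted QMELE when $E|\varepsilon_t|^3<\infty$. They also treated a one-step local QMELE, started from the self-weighted one, for finite variance and IGARCH errors. Bardet, Boularouk and Djaballah (2017) studied the unweighted QMELE for symmetric innovations, under a contraction condition which implies $E\varepsilon_t^2<\infty$. The normal limit of Wang, Qiao, Li and Tong (2025) for a logistic quasi-likelihood assumes an integrable envelope of the Hessian. Cai, Liu and Ling (to appear) extend the self-weighted and local QMLE to vector models, the latter again for finite variance and IGARCH errors. To our knowledge, no limit law has been obtained for the joint unweighted estimator on the whole stationarity region.

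In this paper we obtain that law. The estimator is always $\sqrt n$-consistent and asymptotically normal, but its limiting covariance may be singular. The GARCH part determines a radius $\rho_*\in[0,1]$. ARMA inverse roots inside this radius carry finite information, and those outside it carry infinite information. We show that $\rho_*=1$ exactly in the finite variance and IGARCH cases.

Several ideas are borrowed. The limiting matrices and the final quadratic comparison follow Zhu and Ling (2011). That division by $h_t$ lightens the tails of the regressors was exploited by Ling (2007) for IGARCH errors. The superconsistency is analogous to that found by Davis, Knight and Liu (1992) for autoregressions with infinite variance. We also use the standard shell argument for rates [van der Vaart and Wellner (1996), Section 3.2] and Auerbach's bases of maximal determinant. The main new tool is a measure of distance from the true parameter which remains sharp when the information is infinite.

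Section 2 gives the limit theory of the QMELE. Section 3 examines its covariance and treats the Gaussian QMLE. Section 4 works out the GARCH(1,1) case. Three technical lemmas are proved in Section 5, and Section 6 concludes. Auxiliary estimates and the consistency proof are in the Appendix.

## 2. Global QMELE

Write $\theta=(\gamma',\delta')'\in\Theta\subset R^m$, where $\gamma=(\mu,\phi_1,\dots,\phi_p,\psi_1,\dots,\psi_q)'$ and $\delta=(\alpha_0,\dots,\alpha_r,\beta_1,\dots,\beta_s)'$. Put
$$\phi(z)=1-\sum_{i=1}^p\phi_iz^i,\quad \psi(z)=1+\sum_{i=1}^q\psi_iz^i,\quad \alpha(z)=\sum_{i=1}^r\alpha_iz^i,\quad \beta(z)=1-\sum_{i=1}^s\beta_iz^i.$$
The true value is $\theta_0$, with ARMA polynomials $\phi_0,\psi_0$ and GARCH coefficients $\alpha_{0i},\beta_{0i}$. Let $\varepsilon_t(\gamma)$ and $h_t(\theta)$ be the stationary solutions of (1.1)–(1.2), viewed as recursions driven by $\{y_t\}$, and set
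$$l_t(\theta)=\tfrac12\log h_t(\theta)+|\varepsilon_t(\gamma)|/\sqrt{h_t(\theta)}.$$
Let $\tilde l_t(\theta)$ be the same quantity computed from fixed initial values. The global QMELE is
$$\hat\theta_n=\mathop{\arg\min}_{\Theta}\sum_{t=1}^n\tilde l_t(\theta).$$

**Assumption 2.1.** $\Theta$ is compact and $\theta_0$ is an interior point. On $\Theta$ we have $\alpha_0>0$, $\alpha_i,\beta_i\ge0$, $\sum\beta_i<1$, and $\phi(z)\psi(z)\ne0$ for $|z|\le1$. The polynomials $\phi_0,\psi_0$ are coprime, and $\deg\phi_0=p$ or $\deg\psi_0=q$. At $\theta_0$, $\alpha(z)$ and $\beta(z)$ are coprime.

**Assumption 2.2.** At $\theta_0$, model (1.2) has a strictly stationary causal solution, and $y_t$ is the corresponding stationary solution of (1.1).

**Assumption 2.3.** $E\eta_t^2<\infty$, and $\eta_t$ has a bounded density $g$ which is continuous and positive at $0$.

**Assumption 2.4.** $\eta_t$ has median zero and $E|\eta_t|=1$.

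Assumption 2.2 is equivalent to negativity of the top Lyapunov exponent [Bougerol and Picard (1992)]. It implies ergodicity, and that $Eh_t^\iota<\infty$ for some $\iota\in(0,1/2]$ [Berkes, Horváth and Kokoszka (2003), Lemma 2.3]. We fix such an $\iota$. We do not require $E\eta_t=0$. All four assumptions are in force unless stated otherwise. The following theorem is proved in the Appendix.

**Theorem 2.1.** $\hat\theta_n\to\theta_0$ a.s. as $n\to\infty$.

To describe the limit law, let
$$X_{1t}=\frac1{\sqrt{h_t}}\frac{\partial\varepsilon_t(\gamma_0)}{\partial\theta},\qquad X_{2t}=\frac1{h_t}\frac{\partial h_t(\theta_0)}{\partial\theta},$$
$$S=\{v\in R^m:E(v'X_{1t})^2+E(v'X_{2t})^2<\infty\}.$$
Let the columns of $F$ be an orthonormal basis of the subspace $S$. Put $Z_{it}=F'X_{it}$ and
$$s_t=Z_{1t}\operatorname{sgn}\eta_t+\tfrac12Z_{2t}(1-|\eta_t|),\quad \Omega=Es_ts_t',\quad \Sigma=g(0)EZ_{1t}Z_{1t}'+\tfrac18EZ_{2t}Z_{2t}'.$$
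Both matrices are positive definite, by Lemma A.1 and the linear independence of $\operatorname{sgn}\eta_t$ and $1-|\eta_t|$.

We next reparameterize the model. Below, $C$ and $c$ are generic positive constants, $\mathcal F_t=\sigma(\eta_u:u\le t)$, $\chi(x)=\min(1,x^2)$, and $B$ is the backshift operator. Fix $\rho<1$ so that, on $\Theta$, all inverse roots of $\phi,\psi,\beta$ have modulus less than $\rho^3$. We have
$$h_t(\theta)=\omega(\delta)+\sum_{i\ge1}b_i(\delta)\varepsilon_{t-i}^2(\gamma),\qquad \varepsilon_t(\gamma)=\varepsilon_t+a_\gamma(B)\varepsilon_t+\nu_\gamma,$$
where $\omega=\alpha_0/\beta(1)$, $\sum b_iz^i=\alpha(z)/\beta(z)$, and
$$a_\gamma=\frac{\phi\psi_0}{\phi_0\psi}-1,\qquad \nu_\gamma=\frac{\phi(1)\mu_0/\phi_0(1)-\mu}{\psi(1)}.$$
We write $\omega,b_i$ for the values at $\delta_0$. A power series $a$ with $a(0)=0$ is identified with its coefficients $(a_j)_{j\ge1}$.

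Fix an integer $k_0\ge12/\iota+3$ and put $d_0=p+k_0q$. Let $\mathcal V$ be the space of functions $P/(\phi_0\psi_0^{k_0})$, where $P$ is a polynomial with $P(0)=0$ and $\deg P\le d_0$. Then $a_\gamma^\dagger=a_\gamma\{1-(1-\psi/\psi_0)^{k_0}\}$ lies in $\mathcal V$, and Cauchy's estimate gives
$$|a_{\gamma,j}-a^\dagger_{\gamma,j}|\le C\|\gamma-\gamma_0\|^{k_0+1}\rho^j.\tag{2.1}$$
Give $\mathcal P=\mathcal V\times R\times R^{r+s+1}$ a Euclidean norm, and let $d=\dim\mathcal P$. For small $\pi=(a,\nu,\delta-\delta_0)\in\mathcal P$ define
$$e_t=a(B)\varepsilon_t+\nu,\qquad \Delta_t(\pi)=\frac{e_t}{\sqrt{h_t}},\qquad H_t(\pi)=\frac{\omega(\delta)+\sum_ib_i(\delta)(\varepsilon_{t-i}+e_{t-i})^2}{h_t}.$$
Let $\dot H_t$ be the derivative of $H_t$ at $0$. Put
$$f(\Delta,H,\eta)=\tfrac12\log H+H^{-1/2}|\eta+\Delta|-|\eta|,\qquad f_t(\pi)=f(\Delta_t(\pi),H_t(\pi),\eta_t),$$
$$\mathcal L_n(\pi)=\sum_{t=1}^nf_t(\pi),\qquad L_n(\theta)=\sum_{t=1}^n\{l_t(\theta)-l_t(\theta_0)\}.$$
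The original model is embedded by $\pi(\theta)=(a^\dagger_\gamma,\nu_\gamma,\delta-\delta_0)$. Its derivative $\dot\pi$ at $\theta_0$ is injective (Lemma A.1). Hence $\|\theta-\theta_0\|\le C\|\pi(\theta)\|$ on a neighborhood $\Theta_0$ of $\theta_0$.

To measure the size of $\pi$, define the response of $h_t$ to the shock $\varepsilon_u^2$ by
$$Q_{u,t}=b_{t-u}+\sum_{u<v<t}b_{t-v}\eta_v^2Q_{u,v}\quad(u<t),\qquad Q_j=Q_{0,j}.$$
With $U(z)=E\min(h_t,z\vee1)$, set
$$J_j(x)=x^2\,EU\Big(\frac1{x^2+Q_j}\Big),\qquad J(a)=\sum_{j\ge1}J_{j+1}(|a_j|),\qquad N(\pi)=J(a)+\|\pi\|^2.$$
As $x\downarrow0$, the ratio $J_{j+1}(x)/x^2$ increases to $I_j=EU(1/Q_{j+1})\in(0,\infty]$. Let
$$\mathcal P_0=\Big\{\pi:\sum_ja_j^2I_j<\infty\Big\},$$
with $0\cdot\infty=0$. Write $\pi=\pi^0+\pi^1$ for the decomposition along $\mathcal P_0$ and its orthogonal complement $\mathcal P_1$. For $v\in\mathcal P_0$ put
$$q_n(v)=\frac1{\sqrt n}\sum_{t=1}^n\Big\{\Delta_t(v)\operatorname{sgn}\eta_t+\tfrac12\dot H_t(v)(1-|\eta_t|)\Big\}+g(0)E\Delta_t^2(v)+\tfrac18E\dot H_t^2(v).$$

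We need three lemmas. The first gives the rate, and the second separates finite from infinite information. The third shows that the two parts can be varied separately within the original model.

**Lemma 2.1.** $N(\pi(\hat\theta_n))=O_p(1/n)$.

**Lemma 2.2.** Fix $M>0$. The following hold uniformly over $\pi,\pi'\in\mathcal P$ and $\theta\in\Theta_0$ for which $N(\pi)$, $N(\pi')$ and $N(\pi(\theta))$ are at most $M/n$:

(i) $\sqrt n\|\pi^1\|\to0$ and $L_n(\theta)=\mathcal L_n(\pi(\theta))+o_p(1)$;

(ii) $\mathcal L_n(\pi)-\mathcal L_n(\pi')=o_p(1)$ if $nN(\pi-\pi')\le\epsilon_n$, for any given $\epsilon_n\to0$;

(iii) $\mathcal L_n(\pi)=q_n(\sqrt n\,\pi^0)+\mathcal L_n(\pi^1)+o_p(1)$.

**Lemma 2.3.** (i) $S=\{v:\dot\pi v\in\mathcal P_0\}$.

(ii) Fix $M>0$. Let $\theta\in\Theta_0$ and $v\in S$ satisfy $nN(\pi(\theta))\le M$ and $\|v\|\le M$. For large $n$ there is $\theta'\in\Theta_0$ such that, uniformly in $\theta$ and $v$,
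$$nN\big(\pi(\theta')-\pi(\theta)-n^{-1/2}\dot\pi v\big)\to0.$$

These lemmas are proved in Section 5. They give our main result.

**Theorem 2.2.** Under Assumptions 2.1–2.4,
$$\sqrt n(\hat\theta_n-\theta_0)=-\tfrac12F\Sigma^{-1}\frac1{\sqrt n}\sum_{t=1}^ns_t+o_p(1)\ \to_d\ N(0,V),\qquad V=\tfrac14F\Sigma^{-1}\Omega\Sigma^{-1}F'.$$
In particular, $v'(\hat\theta_n-\theta_0)=o_p(n^{-1/2})$ for every $v\perp S$.

*Proof.* Let $\hat u=\sqrt n(\hat\theta_n-\theta_0)$ and $\hat\pi=\pi(\hat\theta_n)$. By Theorem 2.1 and Lemma 2.1, $\hat u=O_p(1)$, so $\sqrt n\,\hat\pi=\dot\pi\hat u+o_p(1)$. With $\hat w=F'\hat u$, Lemmas 2.2(i) and 2.3(i) give
$$\hat u=F\hat w+o_p(1),\qquad \sqrt n\,\hat\pi^0=\dot\pi F\hat w+o_p(1).$$
Let $T_n=n^{-1/2}\sum_{t\le n}s_t$. The martingale central limit theorem gives $T_n\to_dN(0,\Omega)$. Moreover $q_n(\dot\pi Fw)=w'T_n+w'\Sigma w$, which is minimized at $w^*=-\Sigma^{-1}T_n/2$.

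Take $\theta'$ from Lemma 2.3(ii) with $\theta=\hat\theta_n$ and $v=F(w^*-\hat w)$. By Lemma 2.2,
$$L_n(\hat\theta_n)=q_n(\dot\pi F\hat w)+\mathcal L_n(\hat\pi^1)+o_p(1),\qquad L_n(\theta')=q_n(\dot\pi Fw^*)+\mathcal L_n(\hat\pi^1)+o_p(1).$$
The series $\sum_t(\tilde l_t-l_t)$ converges uniformly on $\Theta$ to a continuous function, a.s. (see the proof of Theorem 2.1). Since both $\hat\theta_n$ and $\theta'$ tend to $\theta_0$, it follows that $L_n(\hat\theta_n)\le L_n(\theta')+o_p(1)$. Subtracting the two expansions gives $(\hat w-w^*)'\Sigma(\hat w-w^*)\le o_p(1)$. Thus $\hat u=Fw^*+o_p(1)$. ∎

**Remark 2.1.** If $S=R^m$ and $E\eta_t=0$, then $V$ is the covariance of the local QMELE in Zhu and Ling (2011, Theorem 3.1). The proofs also apply to the model without intercept, where $\nu\equiv0$.

## 3. The limiting covariance and the Gaussian QMLE

Define
$$\rho_*=\Big\{\limsup_{j\to\infty}\big[E(\varepsilon_{t-j}^2/h_t)\big]^{1/j}\Big\}^{-1/2}.$$
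This number depends only on the GARCH part. By Lemma A.3(ii)–(iii), $I_j\asymp E(\varepsilon_{t-j-1}^2/h_t)$. Hence $\rho_*^{-2}=\limsup I_j^{1/j}$, and $\rho_*\le1$ because $I_j\ge U(1)$.

Call the $p+q$ zeros of $z^p\phi_0(1/z)$ and $z^q\psi_0(1/z)$ the inverse roots. Let $n_>$ and $n_\ge$ count those of modulus $>\rho_*$ and $\ge\rho_*$, respectively.

**Theorem 3.1.** (i) $S$ contains the coordinate directions of $\mu$ and $\delta$, and
$$m-n_\ge\le\operatorname{rank}V\le m-n_>.$$

(ii) $\rho_*=1$ if and only if
$$E\eta_t^2\sum_{i=1}^r\alpha_{0i}+\sum_{i=1}^s\beta_{0i}\le1.\tag{3.1}$$
Consequently, when $p+q\ge1$, $V$ is nonsingular for every admissible ARMA part if and only if (3.1) holds.

*Proof.* (i) We have $\operatorname{rank}V=\dim S$. The first claim follows from Lemma 2.3(i), and the upper bound is shown in the proof of Lemma 2.3(ii). For the lower bound, factor $\phi_0$ and $\psi_0$ as in that proof, but separate the inverse roots of modulus $<\rho_*$ from the others. A direction which moves only the former factors produces coefficients $O(\rho_1^j)$ with $\rho_1<\rho_*$. It therefore lies in $S$.

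(ii) Put $\sigma^2=E\eta_t^2$ and $u_j=\sigma^2EQ_j$. Then
$$u_j=\sigma^2b_j+\sum_{0<i<j}\sigma^2b_{j-i}u_i,$$
and (3.1) says that $\sigma^2\sum b_i\le1$.

If (3.1) holds, then $u_j\le1$ by induction. By Lemma A.2(iii) and Hölder's inequality, $EQ_j^\kappa$ decays geometrically for each $\kappa\in[\iota,1)$. Hence $Eh_t^\kappa<\infty$. Letting $\kappa\uparrow1$ in (A.1) gives $\rho_*=1$.

If (3.1) fails, then $\sigma^2\sum b_iz^i>1$ for some $z\in(0,1)$. The recursion forces $\sum u_jz^j=\infty$, so $u_j>1$ for some $j$. By continuity, $E(\eta_0^2Q_j)^\kappa>1$ for some $\kappa<1$. Since $h_j\ge\eta_0^2Q_jh_0$, we get $Eh_t^\kappa=\infty$. On the other hand, Lemma A.2(iii) gives $P(Q_{j+1}\le e^{-cj})\ge1/2$ for large $j$, so $I_j\ge U(e^{cj})/2$. If $\rho_*$ were $1$, we would have $U(z)=z^{o(1)}$ and $P(h_t>z)\le U(z)/z=z^{-1+o(1)}$. This contradicts $Eh_t^\kappa=\infty$. ∎

We now compare $V$ with the covariance $V_w$ of the self-weighted QMELE, for any weight $w_t$ allowed by Zhu and Ling (2011). Suppose $\eta_t$ is standard Laplace, so that $\Omega=2\Sigma$ and $V=F\Sigma^{-1}F'/2$. The two estimators have influence functions
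$$\zeta=-\tfrac12F\Sigma^{-1}s_t,\qquad \zeta_w=-\tfrac12\Sigma_w^{-1}w_t\{X_{1t}\operatorname{sgn}\eta_t+\tfrac12X_{2t}(1-|\eta_t|)\},$$
where $\Sigma_w=E\,w_t(X_{1t}X_{1t}'/2+X_{2t}X_{2t}'/8)$. Conditioning on $\mathcal F_{t-1}$ gives $E\zeta_w\zeta'=V$. Thus $V_w-V=\operatorname{Var}(\zeta_w-\zeta)\ge0$ on the whole stationarity region.

Finally, consider the Gaussian QMLE. It is defined as $\hat\theta_n$ was, with $l_t(\theta)=\frac12\{\log h_t(\theta)+\varepsilon_t^2(\gamma)/h_t(\theta)\}$.

**Theorem 3.2.** Suppose that Assumptions 2.1–2.3 hold, and that $E\eta_t=0$, $E\eta_t^2=1$, $E\eta_t^4<\infty$. Then Theorems 2.1, 2.2 and 3.1 hold for the Gaussian QMLE, with
$$s_t=Z_{1t}\eta_t+\tfrac12Z_{2t}(1-\eta_t^2),\qquad \Sigma=\tfrac12EZ_{1t}Z_{1t}'+\tfrac14EZ_{2t}Z_{2t}'.$$

*Proof.* Lemmas A.1–A.6 and Lemma 2.3 use neither the loss nor Assumption 2.4. The loss is now $f=\frac12\{\log H+(\eta+\Delta)^2/H-\eta^2\}$, with mean
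$$\bar f=\tfrac12(\log H+H^{-1}-1)+\Delta^2/(2H).$$
This satisfies (5.1), with quadratic part $\Delta^2/2+(H-1)^2/4$. The loss is smooth, so the term $k$ of Section 5 is absent. The bounds (5.2), (5.4), (5.6) and (5.8) hold with $1+\eta_t^2$ in place of $1+|\eta_t|$, and this factor is square integrable. Apart from the form of the score, these are the only properties of the loss used in the proofs. ∎

For finite variance errors the limit is nondegenerate, by Theorem 3.1. This proves the conjecture of Lange, Rahbek and Jensen (2011) for innovations satisfying Assumption 2.3.

## 4. An example

Let $r=1$ and $s\le1$, and put $A=\alpha_{01}\eta_t^2+\beta_{01}$, with $\beta_{01}=0$ if $s=0$. Suppose $EA>1$. Since $E\log A<0$, there is a unique $\kappa\in(0,1)$ with $EA^\kappa=1$.

**Theorem 4.1.** (i) $\rho_*=(EA^{\kappa-1})^{-1/2}$ and $\operatorname{rank}V=m-n_\ge$.

(ii) Let $p=s=1$ and $q=0$, and let $\phi_{01}$ be the true AR coefficient. If $|\phi_{01}|=\rho_*$, then $\hat\phi_{1n}-\phi_{01}=O_p\{(n\log n)^{-1/2}\}$. If $|\phi_{01}|>\rho_*$, then $\hat\phi_{1n}-\phi_{01}=O_p(n^{-1/\sigma})$, where $\sigma\in(2\kappa,2)$ solves $|\phi_{01}|^\sigma EA^{\kappa-\sigma/2}=1$.

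*Proof.* (i) The variable $\log A$ is nonarithmetic and $EA^\kappa\log^+A<\infty$. The theorem of Kesten (1973) and Goldie (1991) then gives $P(h_t>z)\sim Cz^{-\kappa}$ with $C>0$. So $U(z)\asymp(z\vee1)^{1-\kappa}$.

Also $Q_{j+1}=\alpha_{01}\Pi_j$, where $\Pi_j$ is a product of $j$ independent copies of $A$. As $EA^{\kappa-1}>1$, we obtain $I_j\asymp(EA^{\kappa-1})^j$. If $\rho_*>0$, a rational function $a$ has $\sum a_j^2\rho_*^{-2j}<\infty$ exactly when it has no pole in $|z|\le1/\rho_*$. Thus $S$ consists of the directions which fix the factors with inverse roots of modulus $\ge\rho_*$. If $\rho_*=0$, all $I_j$ are infinite and $\dim S=m-p-q$.

(ii) Take $\sigma=2$ when $|\phi_{01}|=\rho_*$. For $\tau=\phi_1-\phi_{01}$ we have $|a_{\gamma,j}|=|\tau||\phi_{01}|^{j-1}$. Tilt the law of $A$ by the density $|\phi_{01}|^\sigma A^{\kappa-\sigma/2}$, and write $\tilde E$ for the new expectation. The random walk $Y_j=\log(\phi_{01}^{2j}/\Pi_j)$ then has a positive finite drift. Indeed, $x\mapsto|\phi_{01}|^xEA^{\kappa-x/2}$ is convex, is less than $1$ at $2\kappa$, and equals $1$ at $\sigma$. Now
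$$J(a_\gamma)\ge c\tau^2\sum_j\phi_{01}^{2j}E[\Pi_j^{\kappa-1};\Pi_j\ge\tau^2\phi_{01}^{2j}]=c\tau^2\sum_j\tilde E[e^{(1-\sigma/2)Y_j};Y_j\le\log\tau^{-2}].$$
By Blackwell's renewal theorem, for small $\tau$ this is at least $c|\tau|^\sigma$ if $\sigma<2$, and at least $c\tau^2\log(1/|\tau|)$ if $\sigma=2$. Lemma 2.1 finishes the proof. ∎

## 5. Proofs of Lemmas 2.1–2.3

We use $\xi_t$, $\Gamma_t$, $\bar h_t$, $\bar a_j$, $W_t(\pi)$, $D_t(\pi)$ and $w_0$, all defined in the Appendix. The mean of the loss is
$$\bar f(\Delta,H)=Ef(\Delta,H,\eta_t)=(H^{-1/2}-1+\tfrac12\log H)+H^{-1/2}(E|\eta_t+\Delta|-1).$$
The last bracket is convex in $\Delta$ and equals $g(0)\Delta^2+o(\Delta^2)$ near $0$. Hence
$$\bar f\ge c\{\chi(\Delta)+\chi(H-1)\},\qquad \bar f\sim g(0)\Delta^2+\tfrac18(H-1)^2\quad\text{as }(\Delta,H)\to(0,1).\tag{5.1}$$
Since $h_t(\theta)\ge c$ on $\Theta$,
$$l_t(\theta)-l_t(\theta_0)\ge-C(1+|\eta_t|+\log\bar h_t).\tag{5.2}$$

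Let $\ell>0$ be small, and let $\pi_1,\dots,\pi_d$ satisfy $N(\pi_i)\le\ell$. Put $\pi_z=\sum z_i\pi_i$ for $z\in[-1,1]^d$, and $W_t=\sum_iW_t(\pi_i)$. For $K\ge1$ define the $\mathcal F_{t-1}$-measurable event
$$G_t=\{\xi_t\le\ell^{-2/\iota}\}\cap\big(\{W_t\le w_0\}\cup\{W_t\le K,\ \bar h_t\le K\}\big).$$
We have $P(\xi_t>\ell^{-2/\iota})\le C\ell^4$. Combining this with Lemma A.5(i), integrated in $y$, gives
$$E[1+\log\bar h_t;G_t^c]\le C\ell(K^{-\iota/4}+\ell).\tag{5.3}$$

Write $C_K$ for bounds of the form $CK^C$. On $G_t$ we have $\|\pi_z\|\Gamma_t\le1$ and $C_K^{-1}\le H_t(\pi_z)\le C_K$. Use the identity
$$|\eta+\Delta|=|\eta|+\Delta\operatorname{sgn}\eta+k,\qquad k=2(|\Delta|-|\eta|)_+\mathbf 1\{\Delta\eta<0\}.$$
The function $f-H^{-1/2}k$ is smooth in $(\Delta,H)$, while $k$ is Lipschitz in $\Delta$ and vanishes for $|\eta|>|\Delta|$. Lemma A.5(ii) therefore gives, on $G_t$,
$$f_t(\pi_z)=z'\sigma_t+r_t(z),\qquad r_t(0)=0,\qquad |r_t(z)-r_t(z')|\le\Lambda_t\|z-z'\|,\tag{5.4}$$
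where $E(\sigma_t|\mathcal F_{t-1})=0$, $\|\sigma_t\|\le CW_t(1+|\eta_t|)$, and
$$\Lambda_t=C_K\big[W_t^2(1+|\eta_t|)+W_t\mathbf 1\{|\eta_t|\le CW_t\}\big].$$
Since $g$ is bounded and $W_t^2\le K^2\chi(W_t)$ on $G_t$,
$$E[\|\sigma_t\|^2+\Lambda_t+\Lambda_t^2;G_t]\le C_K\ell.\tag{5.5}$$

Finally, let $\theta\in\Theta_0$ satisfy $N(\pi(\theta))\le\ell$. By (2.1), passing from $\theta$ to $\pi(\theta)$ changes the residual and the conditional standard deviation by at most $C\ell^{(k_0+1)/2}\xi_t$. Hence, on $G_t$,
$$|l_t(\theta)-l_t(\theta_0)-f_t(\pi(\theta))|\le C\ell^{(k_0+1)/2}\xi_t^3(1+|\eta_t|)\le C\ell^2(1+|\eta_t|).\tag{5.6}$$

*Proof of Lemma 2.1.* Let $R=n\ell\ge1$, and consider the shell
$$\Theta(\ell)=\{\theta\in\Theta_0:\ell/2<N(\pi(\theta))\le\ell\}.$$
Choose $\pi_1,\dots,\pi_d$ in the compact set $\{N\le\ell\}$ with maximal absolute determinant. By Cramer's rule, every point of this set is $\pi_z$ for some $z\in[-1,1]^d$. Let $\mathcal Z$ be an $\epsilon$-net of $\{z\in[-1,1]^d:N(\pi_z)>\ell/2\}$, chosen inside that set, with at most $C\epsilon^{-d}$ points. For $z\in\mathcal Z$ put
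$$M_n(z)=\sum_t\mathbf 1_{G_t}\{r_t(z)-E[r_t(z)|\mathcal F_{t-1}]\},\qquad M_n'(z)=\sum_t\{D_t(\pi_z)-ED_t(\pi_z)\}.$$
By (5.5) and Lemma A.6(iii), both have second moments at most $C_KR$.

On $G_t$, (5.1) gives $E[r_t(z)|\mathcal F_{t-1}]\ge cD_t(\pi_z)$. Lemma A.6(ii) gives $nED_t(\pi_z)\ge cR$ for $z\in\mathcal Z$. Using (5.4) and (5.6) on $G_t$, and (5.2) off $G_t$, we obtain $\inf_{\Theta(\ell)}L_n\ge c_0R-C\mathcal E_n$, where
$$\begin{aligned}\mathcal E_n={}&\Big\|\sum_t\mathbf 1_{G_t}\sigma_t\Big\|+\epsilon\sum_t\mathbf 1_{G_t}\Lambda_t+\sum_{z\in\mathcal Z}\{|M_n(z)|+|M_n'(z)|\}\\&+\ell^2\sum_t(1+|\eta_t|)+\sum_t\mathbf 1_{G_t^c}(1+|\eta_t|+\log\bar h_t).\end{aligned}$$
By (5.3) and (5.5),
$$E\mathcal E_n\le C_K(\epsilon^{-d}\sqrt R+\epsilon R)+CR(K^{-\iota/4}+\ell).$$
Take $\epsilon=R^{-1/(2d+2)}$, and let $K$ be a sufficiently small positive power of $R$. Markov's inequality gives
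$$P\Big(\inf_{\Theta(\ell)}L_n\le c_0R/2\Big)\le C(R^{-c}+\ell).\tag{5.7}$$

Sum (5.7) over the levels $\ell=2^iM/n\le\ell_0$, $i\ge1$. With probability at least $1-C(M^{-c}+\ell_0)$, we have $L_n(\theta)>c_0M$ whenever $\theta\in\Theta_0$ and $M/n<N(\pi(\theta))\le\ell_0/2$. But $L_n(\hat\theta_n)\le O_p(1)$, and $N(\pi(\hat\theta_n))\to0$ by Theorem 2.1. Taking $M$ large and $\ell_0$ small proves the lemma. ∎

*Proof of Lemma 2.2.* On $\mathcal P_0$ we have $N(\pi)\le\sum a_j^2I_j+\|\pi\|^2\le C\|\pi\|^2$. It follows that $N(\pi^0)+N(\pi^1)\le CN(\pi)$ for every $\pi$. Lemma A.5(i) and monotone convergence also show that $EW_t^2(v)<\infty$ for $v\in\mathcal P_0$.

Suppose $\pi_n\in\mathcal P_1$, $nN(\pi_n)\le CM$ and $\sqrt n\,\pi_n\to\pi$. Fatou's lemma gives $\sum a_j^2I_j<\infty$ for the limit. So $\pi\in\mathcal P_0\cap\mathcal P_1=\{0\}$. This proves the first part of (i).

Take $\ell=C'M/n$ with $C'$ large. In $\mathcal P_0$ use a fixed basis multiplied by $n^{-1/2}$. In $\mathcal P_1\cap\{N\le\ell\}$ use a basis of maximal determinant. These can be chosen so that every $\pi$ under consideration has coordinates $z=(z^0,z^1)\in[-1,1]^d$. Split $W_t=W_t^0+W_t^1$ accordingly. Then $W_t^0=n^{-1/2}\bar W_t$ for a fixed square integrable $\bar W_t$. Moreover $\sqrt nW_t^1\to0$ a.s., because $W_t(\pi)\le C\|\pi\|\xi_t$.

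By (5.3), the event $\bigcap_{t\le n}G_t$ has probability at least $1-CMK^{-\iota/4}-o(1)$. So it suffices to argue on this event with $K$ fixed. The second part of (i) then follows from (5.6).

By (5.4) and (5.5), $z\mapsto\mathcal L_n(\pi_z)$ is Lipschitz with constant $O_p(1)$. Since $N(\lambda\pi)\le\lambda^2N(\pi)$ for $\lambda\ge1$, a vector with $nN(\pi)\le\epsilon_n$ has coordinates $O(\sqrt{\epsilon_n})$. This proves (ii).

For (iii), we bound a mixed difference. The smooth part of $f$ is handled by its mixed second derivative. For $H^{-1/2}k$, we take differences first in $z^0$ or first in $z^1$, and keep the better bound. On $G_t$ this gives
$$|f_t(\pi)-f_t(\pi^0)-f_t(\pi^1)|\le C_K\big[W_t^0W_t^1(1+|\eta_t|)+(W_t^0\wedge W_t^1)\mathbf 1\{|\eta_t|\le CW_t\}\big].\tag{5.8}$$
Restricted to $G_t$ and summed over $t$, the right side has expectation at most
$$C_KE[\bar W_t\cdot\sqrt n(W_t^1\wedge K)].$$
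The second factor is bounded in $L^2$ and tends to zero a.s. It therefore tends to zero weakly in $L^2$, and the expectation is $o(1)$.

It remains to expand $\mathcal L_n(v/\sqrt n)$ for fixed $v\in\mathcal P_0$. Here (5.4) holds with $W_t^0$ in place of $W_t$. The martingale part of $\sum\mathbf 1_{G_t}r_t$ has variance at most $C_KnE(W_t^0\wedge K)^3=o(1)$. Also $\max_{t\le n}W_t^0=o_p(1)$ and $H_t-1=n^{-1/2}\dot H_t(v)+O((W_t^0)^2)$. By (5.1) and the ergodic theorem, the sum of the conditional means converges to $g(0)E\Delta_t^2(v)+E\dot H_t^2(v)/8$. Thus $\mathcal L_n(v/\sqrt n)=q_n(v)+o_p(1)$. The Lipschitz property makes this uniform on bounded sets. ∎

*Proof of Lemma 2.3.* Write $\dot av$ for the $\mathcal V$-component of $\dot\pi v$.

(i) If $\dot\pi v\in\mathcal P_0$, then $|v'X_{it}|\le CW_t(\dot\pi v)\in L^2$, so $v\in S$. Conversely, let $v\in S$. Lemma A.6(i) applied to $\epsilon v'X_{2t}$ gives $J(\epsilon\,\dot av)\le C\epsilon^2E(v'X_{2t})^2$. Dividing by $\epsilon^2$ and letting $\epsilon\downarrow0$ shows that $\dot\pi v\in\mathcal P_0$.

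(ii) Suppose first that all $I_j$ are infinite. Then $v$ moves only $\mu$ and $\delta$, and $\theta'=\theta+v/\sqrt n$ works.

Otherwise $\rho_*>0$, by Lemma A.3(vi). Factor $\phi_0=\phi_0^-\phi_0^+$ and $\psi_0=\psi_0^-\psi_0^+$, where the "+" factors collect the inverse roots of modulus $>\rho_*$. Multiplication of coprime monic polynomials is a local diffeomorphism. Applying this to the reversed polynomials, we see that $(\nu,\phi^-,\psi^-,\phi^+,\psi^+,\delta)$ are smooth coordinates near $\theta_0$. In these coordinates,
$$1+a_\gamma=(1+a^-)(1+a^+),\qquad a^\pm=\frac{\phi^\pm\psi_0^\pm}{\phi_0^\pm\psi^\pm}-1.$$
Choose $\rho_1<\rho_2<1$ with the "−" inverse roots in $|z|<\rho_1$, the "+" ones in $|z|>\rho_2$, and $\rho_1^{1+\iota}<\rho_*$. If $\rho_*<1$, take also $\rho_2>\rho_*$. We use two facts.

First, $J_{j+1}(x)\le\min(x^2I_j,Cx^{2\iota})\le Cx^{1+\iota}I_j^{1/2}$ for $x\le1$. Hence
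$$|a_j|\le Cn^{-1}\rho_1^j\ \text{ for all }j\quad\Longrightarrow\quad J(a)\le Cn^{-1-\iota}.\tag{5.9}$$

Second, the coefficients of $a^+$ obey a linear recurrence whose characteristic roots have moduli in $(\rho_2,1)$. Running it backwards and forwards gives, uniformly near $\theta_0$,
$$|a^+_{j-i}|\le C\rho_2^{-i}\bar a_j^+\quad(0\le i<j),\qquad \bar a^+_{j+i}\le C\bar a_j^+\quad(i\ge0).\tag{5.10}$$
The same bounds hold for the derivative $\dot a^+v$ at $\theta_0$.

Now $\dot av=\dot a^-v+\dot a^+v$, and the first term has coefficients $O(\rho_1^j)$. If $\dot a^+v\ne0$, then (5.10) shows that $a=\dot av$ has $\bar a_j\ge c\rho_2^j$ for large $j$. Since $\rho_2>\rho_*$ and $I_j\le CI_{j+1}$, this gives $\sum a_j^2I_j=\infty$. So $\dot a^+v=0$ for $v\in S$. By the injectivity of $\dot\pi$, the "+" coordinates of $v$ vanish. In particular, $\dim S\le m-n_>$.

Define $\theta'$ by adding $v/\sqrt n$ to $\theta$ in the new coordinates. By smoothness, $\|\pi(\theta')-\pi(\theta)-n^{-1/2}\dot\pi v\|=O(1/n)$. By (2.1) and Lemma A.3(i), $J(a_\gamma-a_\gamma^\dagger)=o(1/n)$, and likewise for $\gamma'$. So we may work with the exact series.

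We have $a_{\gamma'}-a_\gamma=(1+a^+)\zeta$, where $\zeta=a^-(\gamma')-a^-(\gamma)$. Taylor's formula and Cauchy's estimate give
$$\zeta_j=n^{-1/2}(\dot av)_j+O(n^{-1}\rho_1^j),\qquad |\zeta_j|+|a_j^-|\le Cn^{-1/2}\rho_1^j.$$
By (5.10), $|(a^+\zeta)_j|+|(a^+a^-)_j|\le Cn^{-1/2}\bar a_j^+$. The identity $a_\gamma=a^-+a^++a^+a^-$ then gives $\bar a_j^+\le C(\bar a_{\gamma,j}+n^{-1/2}\rho_1^j)$ for large $n$. Therefore
$$|(a_{\gamma'}-a_\gamma-n^{-1/2}\dot av)_j|\le Cn^{-1/2}\bar a_{\gamma,j}+Cn^{-1}\rho_1^j.$$
By Lemma A.3(i), (A.2) and (5.9), the value of $J$ on this sequence is at most $Cn^{-\iota}J(a_\gamma)+Cn^{-1-\iota}=o(1/n)$. ∎

## 6. Concluding remarks

Self-weights and a preliminary estimator are not needed for a $\sqrt n$ normal limit in the ARMA–GARCH model. Under our conditions on the innovations, strict stationarity suffices for both the QMELE and the Gaussian QMLE. Heavy-tailed errors can affect the rate only by making some ARMA directions superconsistent, and (3.1) is the exact condition which rules this out for every ARMA part.

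We have not found the limit law in the superconsistent directions at their own faster rate, nor have we studied estimation of $V$. For inference in those directions, the self-weighted estimator remains useful.

## Appendix

Lemmas A.1–A.6 use only Assumptions 2.1–2.3. Since $\theta_0$ is interior, all $\alpha_{0i}$ and $\beta_{0i}$ are positive. Put
$$\xi_t=1+\sum_{i\ge1}\rho^i|\varepsilon_{t-i}|,\qquad \Gamma_t=1+\log\xi_t,\qquad \bar h_t=1+h_t.$$
Then $E\xi_t^{2\iota}<\infty$, $\sqrt{h_t}\le C\xi_t$, and $\Gamma_t$ has all moments. Fix $\eta_*>0$ such that $g(0)/2\le g\le3g(0)/2$ on $[-\eta_*,\eta_*]$.

**Lemma A.1.** If $\varepsilon_t(\gamma)=\varepsilon_t$ and $h_t(\theta)=h_t$ a.s., then $\theta=\theta_0$. The map $\dot\pi$ is injective. If $\Delta_t(\pi)=\dot H_t(\pi)=0$ a.s., then $\pi=0$.

*Proof.* An affine relation among the $\varepsilon_{t-j}$, or among their squares, must be trivial. Otherwise some $\eta_u^2$ would be $\mathcal F_{u-1}$-measurable.

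Next, $\phi\psi_0=\phi_0\psi$ makes $(\phi,\psi)$ a polynomial multiple of $(\phi_0,\psi_0)$. The degree condition and the value at $z=0$ show that the multiplier is $1$. For the linearized equation the same argument gives the multiplier $0$. The pair $(\alpha,\beta)$ is treated identically. Finally, $\nu$ and $\omega$ determine $\mu$ and $\alpha_0$. ∎

For $u<t$, define the restarted volatility by $h^\circ_{u,t}=\omega+\sum_{u<v<t}b_{t-v}\eta_v^2h^\circ_{u,v}$. Both $h^\circ_{u,t}$ and $Q_{u,t}$ are integrable, nondecreasing functions of $\eta_{u+1}^2,\dots,\eta_{t-1}^2$.

**Lemma A.2.** For $u<v<t$:

(i) $b_{i+l}\le Cb_ib_l$. If $s\ge1$, then also $b_{i+l}\ge cb_ib_l$.

(ii) We have $Q_{u,t}\le Ch^\circ_{u,t}$, $h_t\le Ch_{u+1}h^\circ_{u,t}$, and
$$h^\circ_{u,t}+Q_{u,t}\varepsilon_u^2\le h_t\le h^\circ_{u,t}+Q_{u,t}(\varepsilon_u^2+Ch_u).$$

(iii) $Q_{u,t}\le Q_{u,v}(\eta_v^2+C)Q_{v,t}$, $EQ_j^\iota\le Ce^{-cj}$, and $h_t=\omega(1+\sum_{u<t}\eta_u^2Q_{u,t})$.

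(iv) $U(z)\le U(\lambda z)\le C\lambda^{1-\iota}U(z)$ for $z>0$ and $\lambda\ge1$.

*Proof.* (i) This is clear if $s=0$. If $s\ge1$, let $x\in(0,1)$ solve $\sum\beta_{0l}x^{-l}=1$. All $b_i$ are positive, and $b_i=\sum\beta_{0l}b_{i-l}$ for $i>r\vee s$. Induction gives $b_i\asymp x^i$.

(ii) For $t>u$, the sequences $h_t$, $h^\circ_{u,t}$ and $Q_{u,t}$ solve the same positive linear recursion. Their inputs are $\omega+\sum_{l\ge0}b_{t-u+l}\varepsilon_{u-l}^2$, $\omega$ and $b_{t-u}$, respectively. By (i), the sum in the first input lies between $b_{t-u}\varepsilon_u^2$ and $b_{t-u}(\varepsilon_u^2+Ch_u)$. It is also at most $Ch_{u+1}$. Comparing inputs proves (ii).

(iii) The first inequality follows from the same comparison after time $v$. We also have $h^\circ_{u-1,t}=h^\circ_{u,t}+\omega\eta_u^2Q_{u,t}$, so $\omega\sum_u\eta_u^2Q_{u,t}\le h_t$. Dominated convergence gives $EQ_j^\iota\to0$, and submultiplicativity makes the decay geometric. Letting $u\to-\infty$ in (ii) gives the series for $h_t$.

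(iv) Fix $j$ so large that $Y=Q_j(\eta_0^2+C)$ satisfies $EY^\iota\le1/2$. Then $h_j\le h^\circ_{0,j}+Yh_0$, with $Y$ independent of $h_0$. The function $\varphi(x)=\min(x,x^\iota)$ is subadditive. For $z\ge1$, splitting at $h_0=z$ gives
$$E\varphi(h_t/z)\le Eh^\circ_{0,j}/z+\tfrac12E\varphi(h_t/z)+EY\cdot U(z)/z.$$
Hence $E\varphi(h_t/z)\le CU(z)/z$. Now use $\min(x,\lambda)\le\lambda^{1-\iota}\varphi(x)$. The case $z<1$ reduces to $z=1$. ∎

**Lemma A.3.** The functions $J_j$ are continuous and nondecreasing. For $x,x'\ge0$ and $\lambda,y\ge1$:

(i) $c\lambda^{2\iota}J_j(x)\le J_j(\lambda x)\le\lambda^2J_j(x)$ and $J_j(x+x')\le2J_j(x)+2J_j(x')$. Also $J_j(x)\le Cx^{2\iota}$ for $x\le1$.

(ii) $E\min\{1,x^2\varepsilon_v^2/y,x^2/Q_{t-j,t}\}\le Cy^{-\iota}J_j(x)$ for $v\le t-j$.

(iii) $E[\chi(x\varepsilon_{t-j}/\sqrt{h_t});|\eta_{t-j}|\le\eta_*]\ge cJ_j(x)$ for $x\le1$.

(iv) $J_j(x)\le CJ_{j+1}(x)$.

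(v) $\sum_{i\ge1}J_{j+i}(\sqrt{b_i}\,x)\le CJ_{j+1}(x)$.

(vi) Either $I_j\le C^j$ for all $j$, or $I_j=\infty$ for all $j$.

*Proof.* Monotonicity holds because $U(z)/z$ is nonincreasing. Continuity and (i) follow from Lemma A.2(iv).

(ii) The variable $Q=Q_{t-j,t}$ is independent of $\varepsilon_v$. By Jensen's inequality in $\eta_v^2$, the left side is at most
$$2x^2y^{-1}E\min\{\varepsilon_v^2,y/(x^2+Q)\}\le Cx^2y^{-1}EU\big(y/(x^2+Q)\big).$$
Now apply Lemma A.2(iv).

(iii) Let $u=t-j$, and choose $K$ with $P(h_t\le K)\ge1/2$. On the event $\{\eta_*/2\le|\eta_u|\le\eta_*,\ h^\circ_{u,t}\le K\}$, Lemma A.2(ii) gives $Q\le C$ and
$$\chi(x\varepsilon_u/\sqrt{h_t})\ge cx^2\min\{h_u,1/(x^2+Q)\}.$$
The expectation is therefore at least $cx^2E[U(1/(x^2+Q));h^\circ_{u,t}\le K]$. Both factors are nonincreasing functions of the independent variables $\eta_v^2$. By Harris's inequality they are nonnegatively correlated, which proves (iii).

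(iv) Use $Q_{j+1}\le b_1(\eta_j^2+C)Q_j$ on an event where $\eta_j^2$ is bounded.

(v) If $s\ge1$, Lemma A.2(i) gives $Q_{j+i}\ge cb_iQ_j$. Lemma A.2(iv) then gives $J_{j+i}(\sqrt{b_i}x)\le Cb_i^\iota J_j(x)$, and we conclude by (iv). If $s=0$ and $r=1$, the claim is immediate.

Let $s=0$ and $r\ge2$. It suffices to show that $J_{j+1}\le CJ_j$ for $j\ge2$. Write $Q_j=b_1\eta_{j-1}^2Y+Y'$, where $Y=Q_{j-1}$ and $Y'\le CY$ are $\mathcal F_{j-2}$-measurable. Then $Q_{j+1}\ge c(\eta_{j-1}^2Y+\eta_j^2Y')$. The function $\Phi(w)=U(1/(x^2+w))$ is nonincreasing and satisfies $\Phi(w/\lambda)\le C\lambda^{1-\iota}\Phi(w)$. As $g$ is bounded,
$$E[\Phi(Q_{j+1})|\mathcal F_{j-2}]\le C\int_0^1\!\!\int_0^1\Phi(u^2Y+v^2Y')\,du\,dv.$$
The region $v\le u$ contributes at most $C\Phi(Y)\int_0^1u^{2\iota-1}du$. On the region $u\le v$, substitute $u=wv$; it contributes at most $C\int_0^1\Phi(w^2Y+Y')\,dw$. Since $Y'\le CY$ and $g\ge c$ near $0$, both contributions are at most $CE[\Phi(Q_j)|\mathcal F_{j-2}]$.

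(vi) If $b_2>0$, then $I_1\le U(1/b_2)$, and (v) gives $I_{j+1}\le CI_j$.

In general $Q_{j+1}\ge b_1\prod_{v=1}^j(b_1\eta_v^2)$. So, whenever $Eh_t^\kappa<\infty$ for some $\kappa\in(1/2,1)$,
$$I_j\le C+C\{E(b_1\eta_t^2)^{\kappa-1}\}^j<\infty.\tag{A.1}$$
The remaining case is ARCH(1). If $E\sqrt{h_t}<\infty$, then $E(b_1\eta_t^2)^{1/2}<1$. This persists for some exponent $\kappa>1/2$, so (A.1) applies. If $E\sqrt{h_t}=\infty$, then $I_1\ge cE\min(h_0,\eta_1^{-2})\ge cE\sqrt{h_0}=\infty$, and (iv) finishes the proof. ∎

The next lemma shows that different lags interact only weakly.

**Lemma A.4.** Let $x_j\ge0$, $j\ge j_0\ge1$, satisfy $x_{j+i}\le\rho^ix_j$. For $y\ge1$ put $\zeta_j=x_j|\varepsilon_{t-j}|/\sqrt{h_t+y}$. Then
$$E\sum_{j,l}\min(1,\zeta_j\zeta_l)\le Cy^{-\iota}\sum_jJ_j(x_j).$$

*Proof.* By Lemma A.2(ii),
$$\zeta_j^2\le x_j^2\min\Big(\frac{\varepsilon_{t-j}^2}y,\frac1{Q_{t-j,t}}\Big),\qquad \zeta_j^2\wedge\zeta_{j+i}^2\le x_j^2\min\Big(\frac{\rho^{2i}\varepsilon_{t-j-i}^2}y,\frac1{Q_{t-j,t}}\Big).$$
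With $\lambda=\rho^{-\iota i}$ we have $\zeta_j\zeta_{j+i}\le\lambda^{-1}(\zeta_j^2+\zeta_{j+i}^2)+\lambda(\zeta_j^2\wedge\zeta_{j+i}^2)$. Lemma A.3(ii) gives
$$E\min(1,\zeta_j\zeta_{j+i})\le Cy^{-\iota}(\lambda^{-\iota}+\lambda\rho^{2\iota i})\{J_j(x_j)+J_{j+i}(x_{j+i})\}.$$
The middle factor is summable in $i$. ∎

For a sequence $a$, put $\bar a_j=\max_{0\le l\le d_0}|a_{j+l}|$ and $a_j^*=\sup_{i\ge0}\rho^{-i}|a_{j+i}|$. Then $a^*_{j+i}\le\rho^ia^*_j$. For $a\in\mathcal V$, the linear recurrence satisfied by the coefficients gives $a_j^*\le C\bar a_j$. By Lemma A.3(i) and (iv),
$$J(\bar a)\le CJ(a)\ \text{ for all }a,\qquad J(a^*)\le CJ(a)\ \text{ for }a\in\mathcal V.\tag{A.2}$$
For $\pi\in\mathcal P$ define
$$A_t=\sum_{j\ge1}a_j^*|\varepsilon_{t-j}|,\qquad V_t=\Big\{\frac{A_t^2+\sum_ib_iA_{t-i}^2}{h_t}\Big\}^{1/2},\qquad W_t(\pi)=V_t+\|\pi\|\Gamma_t.$$
Then $W_t$ is an $\mathcal F_{t-1}$-measurable seminorm, and $W_t(\pi)\le C\|\pi\|\xi_t$.

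**Lemma A.5.** (i) For $w,y\ge1$,
$$E[\chi(W_t(\pi)/w);\bar h_t>y]\le C(wy)^{-\iota/2}N(\pi).$$

(ii) $|\Delta_t(\pi)|\le CW_t(\pi)$. If $\pi$ is small and $\|\pi\|\Gamma_t\le1$, then for all directions $\pi',\pi''$,
$$|\partial_{\pi'}H_t(\pi)|\le C\{1+W_t(\pi)\}^2W_t(\pi'),\qquad |\partial_{\pi'}\partial_{\pi''}H_t(\pi)|\le C\{1+W_t(\pi)\}^2W_t(\pi')W_t(\pi'').$$

*Proof.* (i) Put $b_0=1$. We have $\chi(V_t/w)\le\sum_{i\ge0}\chi\{\sqrt{b_i}A_{t-i}/(w\sqrt{h_t})\}$, and $h_t\ge c(h_t+y)$ when $\bar h_t>y$. Apply Lemma A.4 to each term. By Lemma A.3(i), (iv), (v) and (A.2), the total is at most $Cy^{-\iota}w^{-2\iota}J(a)$. For the term $\|\pi\|\Gamma_t$, use the Cauchy–Schwarz inequality and $P(\bar h_t>y)\le Cy^{-\iota}$.

(ii) The first bound is clear. Each $b_i(\delta)$ is a polynomial of degree at most $i$ with nonnegative coefficients. Hence, near $\delta_0$ and for $k\le2$,
$$\|\partial^kb_i(\delta)\|\le Ci^ke^{Ci\|\delta-\delta_0\|}b_i,\qquad \|\partial^kb_i(\delta)\|\le C\rho^{3i}.$$
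Split the series for $H_t$ at $i=2\Gamma_t/\log(1/\rho)$. In the head, $\|\partial^kb_i(\delta)\|\le C\Gamma_t^kb_i$. The claimed bounds then follow from the Cauchy–Schwarz inequality, since $\sum b_i\varepsilon_{t-i}^2\le h_t$ and $\sum b_ie_{t-i}^2\le Ch_tW_t^2(\pi)$. In the tail, use $|\varepsilon_{t-i}|\le\rho^{-i}\xi_t$ and $|e_{t-i}|\le C\|\pi\|\rho^{-i}\xi_t$. The tail contributes at most $C\|\pi'\|$ and $C\|\pi'\|\|\pi''\|$, respectively. ∎

By Lemma A.5(ii), there is $w_0\in(0,1)$ such that $W_t(\pi)\le w_0$ implies $|H_t(\pi)-1|\le CW_t(\pi)\le1/2$. Consequently
$$D_t(\pi):=\chi(\Delta_t(\pi))+\chi(H_t(\pi)-1)\le C\chi(W_t(\pi)).$$

**Lemma A.6.** Let $\pi$ be sufficiently small.

(i) Suppose $Y=\Psi+\lambda\varepsilon_{t-1}e_{t-1}/h_t$, where $\lambda\ge b_1$ is a constant and $\Psi$ is a function of $\mathcal F_{t-2}$ and $\eta_{t-1}^2$. Then $E\chi(Y)\ge cJ(a)$.

(ii) $ED_t(\pi)\ge cN(\pi)$.

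(iii) $\operatorname{Var}\{\sum_{t=1}^nD_t(\pi)\}\le CnN(\pi)$.

*Proof.* (i) Condition on $\mathcal F_{t-2}$. Write $h_t=h'+b_1h_{t-1}\eta_{t-1}^2$, where $h'\le Ch_{t-1}$, and put
$$\Phi(x)=\chi\big\{e_{t-1}/(h'+b_1h_{t-1}x^2)^{1/2}\big\}.$$
Let $x_0=c\sqrt{h'/h_{t-1}}\le\eta_*/2$. For $x\in[x_0,\eta_*]$, comparing the values of $Y$ at $\eta_{t-1}=\pm x$ gives $\chi(Y(x))+\chi(Y(-x))\ge c\Phi(x)$. The function $\Phi$ is nonincreasing on $[0,\infty)$, and $\Phi(0)\le C\Phi(2x_0)$. Therefore
$$E[\chi(Y)|\mathcal F_{t-2}]\ge c\int_{x_0}^{\eta_*}\Phi\ge c\int_0^{\eta_*}\Phi\ge cE[\chi(e_{t-1}/\sqrt{h_t})|\mathcal F_{t-2}].$$

Next condition on all the $|\eta_u|$. This fixes $h_t$ and leaves the signs independent. When $|\eta_u|\le\eta_*$, each sign has probability at least $1/4$. Put
$$\zeta_j=|a_j\varepsilon_{t-1-j}|h_t^{-1/2}\mathbf 1\{|\eta_{t-1-j}|\le\eta_*\},\qquad T=\sum_j\chi(\zeta_j).$$
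Symmetrization and the Paley–Zygmund inequality give $E\chi(e_{t-1}/\sqrt{h_t})\ge cE\min(1,T)$. Lemma A.3(iii) gives $ET\ge cJ(a)$. Lemma A.4 and (A.2) give $ET^2\le CJ(a)$. Now use $\min(1,T)\ge\epsilon T-\epsilon^2T^2$ with a small constant $\epsilon$.

(ii) Part (i) applies to $H_t-1$ with $\lambda=2b_1(\delta)$, so $ED_t\ge cJ(a)$. If $\pi\to0$ and $\pi/\|\pi\|\to v$, Fatou's lemma gives
$$\liminf ED_t(\pi)/\|\pi\|^2\ge E\Delta_t^2(v)+E\dot H_t^2(v).$$
This is positive by Lemma A.1. By compactness of the unit sphere, $ED_t\ge c\|\pi\|^2$.

(iii) Put $\ell=N(\pi)$, and note that $ED_0^2\le C\ell$. We give two bounds for the covariance at lag $i\ge1$.

For the first, replace $\eta_u$, $u<0$, by independent copies, and mark the resulting variables with a prime. Lemma A.2(ii)–(iii) gives $E|\varepsilon_v-\varepsilon_v'|^{2\iota}\le Ce^{-cv}$ for $v\ge0$. Also
$$|D_i-D_i'|\le C\min\Big\{1,(\xi_i+\xi_i')^3\sum_{l\ge1}\rho^l|\varepsilon_{i-l}-\varepsilon'_{i-l}|\Big\}.$$
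Bound the minimum by the power $\iota/3$ of its second entry, and apply the Cauchy–Schwarz inequality. Since $D_i'$ is independent of $D_0$, we obtain $|\operatorname{Cov}(D_0,D_i)|\le Ce^{-ci}$.

For the second, write $V_i\le V_i^{\rm old}+V_i^{\rm new}$, separating the terms $\varepsilon_u$ with $u<0$ and $u\ge0$ in every $A_v$. By $a^*_{j+v}\le\rho^va_j^*$ and Lemma A.2(i),
$$(V_i^{\rm old})^2\le C\rho^{2i}h_0V_0^2.$$
Let $V_i^\circ$ be $V_i^{\rm new}$ with every $h_v$, $v\ge0$, replaced by $h^\circ_{-1,v}$. It is independent of $\mathcal F_{-1}$. By Lemma A.2(ii),
$$V_i^{\rm new}\le C\bar h_0^{1/2}V_i^\circ,\qquad V_i^\circ\le C\bar h_0^{1/2}V_i.$$
Restricting the second inequality to an event on which $h_0$ is bounded shows that $E\chi(V_i^\circ)\le C\ell$. Thus, on $\{\bar h_0\le y,\ W_0(\pi)\le y\}$,
$$E[\chi(V_i)|\mathcal F_{-1}]\le C(\rho^{2i}y^3+y\ell).$$
By Lemma A.5(i), the complementary event contributes at most $Cy^{-\iota/2}\ell$ to $ED_0D_i$. Also $E[D_0\chi(\|\pi\|\Gamma_i)]\le C\ell^{3/2}$. Taking $y=\min(\rho^{-i/2},\ell^{-1/2})$ yields
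$$ED_0D_i\le C\ell(e^{-ci}+\ell^{\iota/4}).$$

Use the second bound for $i\le C\log(1/\ell)$ and the first for larger $i$. The covariances then sum to at most $C\ell$. ∎

*Proof of Theorem 2.1.* We use Wald's argument, as in Francq and Zakoïan (2004). The effect of the initial values on $\varepsilon_t(\gamma)$ and $h_t(\theta)$ decays geometrically, uniformly on $\Theta$. Also $h_t(\theta)\ge c$, and $\xi_t$ grows subexponentially a.s. Hence $\sum_t\sup_\Theta|\tilde l_t-l_t|<\infty$ a.s.

By (5.1) and Lemma A.1, $E\{l_t(\theta)-l_t(\theta_0)\}\in(0,\infty]$ for $\theta\ne\theta_0$. By continuity, the integrable lower bound (5.2) and monotone convergence, each such $\theta$ has a neighborhood on which the infimum of $l_t-l_t(\theta_0)$ has a positive mean. Finitely many of these neighborhoods cover the complement in $\Theta$ of any open ball around $\theta_0$. The ergodic theorem then gives $\liminf n^{-1}\inf L_n>0$ a.s., the infimum being over that complement. Since $L_n(\hat\theta_n)\le O(1)$ a.s., $\hat\theta_n$ eventually lies in the ball. ∎

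## References

Bardet, J.-M., Boularouk, Y. and Djaballah, K. (2017). Asymptotic behavior of the Laplacian quasi-maximum likelihood estimator of affine causal processes. *Electron. J. Stat.* **11** 452–479.

Berkes, I., Horváth, L. and Kokoszka, P. (2003). GARCH processes: Structure and estimation. *Bernoulli* **9** 201–227.

Bougerol, P. and Picard, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. *J. Econometrics* **52** 115–127.

Cai, B., Liu, M. and Ling, S. (to appear). Statistical inference for heavy-tailed vector ARMA-GARCH/IGARCH models. *Statist. Sinica*. DOI 10.5705/ss.202025.0286.

Davis, R. A., Knight, K. and Liu, J. (1992). M-estimation for autoregressions with infinite variance. *Stochastic Process. Appl.* **40** 145–180.

Francq, C. and Zakoïan, J.-M. (2004). Maximum likelihood estimation of pure GARCH and ARMA–GARCH processes. *Bernoulli* **10** 605–637.

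Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

Lange, T., Rahbek, A. and Jensen, S. T. (2011). Estimation and asymptotic inference in the AR-ARCH model. *Econometric Rev.* **30** 129–153.

Ling, S. (2007). Self-weighted and local quasi-maximum likelihood estimators for ARMA–GARCH/IGARCH models. *J. Econometrics* **140** 849–873.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Wang, Z., Qiao, X., Li, D. and Tong, H. (2025). On a new robust method of inference for general time series models. arXiv:2503.08655.

Zhu, K. and Ling, S. (2011). Global self-weighted and local quasi-maximum exponential likelihood estimators for ARMA–GARCH/IGARCH models. *Ann. Statist.* **39** 2131–2163.
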